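\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\an}{\mathrm{an}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\ext}{{\textstyle\bigwedge}}
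\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Liu's monodromy conjecture for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Liu's monodromy conjecture on tropical Dolbeault cohomology for all abelian varieties, and more generally for smooth projective varieties whose Chow motive is of abelian type. For these varieties we also obtain finite dimensionality, Poincar\'e duality and hard Lefschetz. For abelian varieties we determine the cohomology ring and prove the Hodge--Riemann relations. The main tool is the homotopy invariance of a sheaf of tropical symbols, which moves the computation to the special fibre. The arithmetic input comes from the recent proof of the Hodge conjecture for CM abelian varieties.
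\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the Dolbeault cohomology of non-archimedean abelian varieties. To a variety $X$ over a complete non-archimedean field $K$, Chambert-Loir and Ducros \cite{CLD} attach a bicomplex of real differential forms on the Berkovich space $X^\an$, and hence real vector spaces $H^{p,q}(X)$. The definition follows the complex one, but there is no harmonic theory behind it. Even over the field of $p$-adic complex numbers, it is unknown whether these spaces are finite dimensional for $X$ smooth and projective. We compute them for abelian varieties of any dimension and any reduction type.

In 2017, Liu constructed a monodromy operator $N:H^{p,q}(X)\to H^{p-1,q+1}(X)$. He proposed the following statement \cite[Conjecture 5.2]{Liu19}, which is at once a form of Hodge symmetry and an analogue of the weight-monodromy conjecture.

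\begin{conj}[Liu]\label{conj:liu}
Assume that $K$ is algebraically closed and that its residue field is algebraic over a finite field. Let $X$ be smooth and proper over $K$. Then, for all $p\geqslant q$, the map
\[ N^{p-q}:H^{p,q}(X)\to H^{q,p}(X) \]
is an isomorphism.
\end{conj}

We keep these hypotheses on $K$ throughout. They cannot be dropped: with residue field $\mathbb C$, symmetry, duality and finiteness already fail for curves \cite[Remark 5.3]{Liu19}, \cite{Jel19}. Jell--Wanner \cite{JW} computed the cohomology of Mumford curves, and Jell \cite{Jel19} treated all curves. In higher dimension, Liu proved the case $(p,q)=(1,0)$ for varieties with a strictly semistable model over a local field, as well as the injectivity of $N^p$ on $H^{p,0}$ over local fields of positive characteristic \cite{Liu19}. He also showed that $H^{1,1}$ is finite dimensional over the $p$-adic complex numbers \cite{Liu17}. Over trivially valued fields, Mikami \cite{Mik1,Mik2} expressed tropical cohomology through a tropical version of Milnor $K$-theory. To our knowledge, the conjecture was open for abelian varieties.

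\subsection{Main results}

We begin with the case named in the title.

\begin{theorem}\label{thm:intro-av}
Conjecture \ref{conj:liu} holds for every abelian variety $A$ over $K$. Moreover, $H^{*,*}(A)$ is finite dimensional and satisfies Poincar\'e duality, hard Lefschetz and the Hodge--Riemann relations.
\end{theorem}

The last three properties are spelled out in Definition \ref{def:package}. A smooth projective variety is \emph{of abelian type} if its rational Chow motive is a summand of a finite sum of Tate twists of motives of abelian varieties. Products of curves, smooth images of such products and Fermat hypersurfaces \cite{KS} are examples.

\begin{theorem}\label{thm:intro-type}
Let $X$ be a smooth projective variety of abelian type over $K$.
\begin{enumerate}
\item Conjecture \ref{conj:liu} holds for $X$. The space $H^{*,*}(X)$ is finite dimensional and satisfies Poincar\'e duality and hard Lefschetz.
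\item A cycle on $X$ has zero class in $H^{*,*}(X)$ if and only if it is numerically trivial.
\item If $K$ has characteristic $0$, the Hodge--Riemann relations hold for $X$.
\end{enumerate}
\end{theorem}

Both theorems come from an explicit description of the cohomology ring. The reduction of an abelian variety $A$ is an extension of an abelian variety $\bar B$ by a torus. Let $M$ be the character lattice of this torus, and $r$ its rank.

\begin{theorem}\label{thm:intro-ring}
There is an isomorphism of bigraded algebras
\[ H^{*,*}(A)\cong \ext^*(M_\R\oplus M_\R)\otimes_\Q \CH^*(\bar B)_\Q, \]
where the two copies of $M_\R$ have bidegrees $(1,0)$ and $(0,1)$, and $\CH^j$ has bidegree $(j,j)$. The derivation $N$ maps the first copy identically onto the second, and kills the second copy and the Chow ring.
\end{theorem}

\begin{cor}\label{cor:intro-numbers}
Let $\pi_1,\dots,\pi_{2b}$ be the Frobenius eigenvalues of a model of $\bar B$ over a field with $s$ elements. Let $\rho_j$ be the number of subsets $I\subset\{1,\dots,2b\}$ of size $2j$ such that $s^{-j}\prod_{i\in I}\pi_i$ is a root of unity. Then
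\[ \dim H^{p,q}(A)=\sum_j\binom r{p-j}\binom r{q-j}\rho_j. \]
\end{cor}

Two obstacles stand in the way of these results. First, the skeleton of $A$ accounts only for the exterior algebra. The other factor is a whole Chow ring in positive characteristic, which need not be generated by divisors, and the Frobenius that controls it need not lift to $A$. Second, there is no K\"unneth formula, as the square of an elliptic curve with good reduction shows. So even the case of a product of curves does not follow from the case of curves.

\subsection{Tools and idea of the proofs}

By results of Jell and Liu, $H^{p,q}(X)$ is the cohomology of a sheaf generated by the forms $d'\log|f_1|\wedge\dots\wedge d'\log|f_p|$. We describe the stalk of this sheaf at $x$ in terms of the completed residue field $\cH(x)$ alone. This extends the sheaf to spaces with boundary and to spaces over larger fields, in a way that commutes with taking fibres. Homotopy invariance then reduces to a computation on one disc (Proposition \ref{prop:disc}). Working with such sheaves is in the spirit of Scholze's Berkovich motives \cite{Sch}.

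A theorem of Ayoub now shows that the cohomology of the generic fibre of a smooth formal scheme depends only on the special fibre. We identify it with the cohomology of Mikami's tropical $K$-sheaves. The passage from homotopy invariance to these sheaves is parallel to Mikami's work \cite{Mik2} over trivially valued fields. Frobenius acts on the special fibre, and an argument of Soul\'e \cite{Sou}, Geisser \cite{Gei} and Kahn \cite{Kah} shows that only algebraic cycles survive. Theorem \ref{thm:intro-ring} follows by fibring $A^\an$ over its skeleton.

This step needs the Tate conjecture for $\bar B$, and positivity needs the standard conjecture of Hodge type. Milne deduced both from the Hodge conjecture for CM abelian varieties, which is proved in the recent preprint \cite{OAI}. We use that preprint only through Theorem \ref{thm:cycles}.

Finally, homotopy invariance makes $H^{*,*}$ a functor on Chow motives, which gives Theorem \ref{thm:intro-type}. To carry positivity from abelian varieties to $X$, we adapt an argument of Agugliaro \cite[\S 6]{Agu}, which compares two forms on a motive that are both positive in one realization.

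\subsection{Organization}

Notation is fixed in Section \ref{sec:conv}, and Section \ref{sec:review} gathers the facts we need on forms and on cycles. Tropical symbols are introduced in Section \ref{sec:symbols}. Section \ref{sec:main} states the precise form of Theorem \ref{thm:intro-ring} and derives its consequences for abelian varieties. Section \ref{sec:homotopy} proves homotopy invariance, and Section \ref{sec:good} treats good reduction. The proof of Theorem \ref{thm:intro-ring} occupies Section \ref{sec:av}, and that of Theorem \ref{thm:intro-type} occupies Section \ref{sec:type}.

\section{Conventions}\label{sec:conv}

\subsection{Fields and analytic spaces}

The field $K$ is algebraically closed and complete for a nontrivial valuation $v=-\log|\cdot|$. Its residue field $k$ is an algebraic closure of a finite field, and its value group $\Gamma$ is divisible. From now on, the letters $p$ and $q$ always denote degrees.

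A \emph{valued field} is an extension $F$ of $K$ with a real valuation extending $v$. We write $F^\circ$, $F^{\circ\circ}$ and $\tilde F$ for its valuation ring, maximal ideal and residue field.

Analytic spaces are Hausdorff Berkovich spaces over complete valued fields, and sheaf cohomology is taken on the underlying topological space. Formal schemes are separated and of finite presentation over $K^\circ$. If $Z$ is a subscheme of the special fibre of $\mathfrak Y$, its tube in the generic fibre $\mathfrak Y_\eta$ is written $]Z[$.

\subsection{Motives}

Varieties are irreducible and separated. Chow groups and Chow motives have rational coefficients. The motive $\h(X)$ is contravariant in $X$, and $\CH^j(X)=\Hom(\one,\h(X)(j))$. Motives of abelian type are the summands of finite sums of motives $\h(A)(j)$, with $A$ an abelian variety. They are stable under duals and tensor products.

For a polarized abelian variety, $\mathfrak P^n(A)$ is the primitive part of $\h^n(A)$. The motive $\h(A)$ is a sum of Tate twists of these \cite{Kun}. The prime $\ell$ is always invertible in the base field.

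\section{Dolbeault cohomology and algebraic cycles}\label{sec:review}

We recall the definition of the cohomology, formulate the expected properties, and state the results on cycles that will be used.

\subsection{Forms and the monodromy operator}

Let $X$ be a smooth variety of dimension $d$ over $K$. A smooth function on $X^\an$ is locally a $C^\infty$ function of $v(f_1),\dots,v(f_m)$, where the $f_i$ are invertible analytic functions. The smooth functions $\varphi$ and their differentials $d'\varphi$ and $d''\varphi$ generate the sheaf of bigraded algebras $\mathcal A^{*,*}$ of \cite{CLD}, which is graded commutative for the total degree. We set
\[ H^{p,q}(X)=H^q(\mathcal A^{p,\bullet}(X^\an),d''),\qquad H^n(X)=\bigoplus_{p+q=n}H^{p,q}(X). \]
The operator $N$ is the even derivation with $N\varphi=0$, $Nd'\varphi=d''\varphi$ and $Nd''\varphi=0$. It commutes with $d''$ and with pull-backs \cite[Lemma 3.2]{Liu19}.

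The class $c_1(\cL)\in H^{1,1}(X)$ of a line bundle is represented by $d'd''(-\log\|\sigma\|)$, for a smooth metric and local generators $\sigma$. It is killed by $N$, because Hessians are symmetric. If $X$ is projective, integration defines a linear form on $H^{d,d}(X)$, and $\int c_1(\cL)^d$ is the degree of $\cL$ \cite[\S 6.4]{CLD}.

\begin{theorem}[{\cite{Jel16}, \cite[Proposition 3.4]{Liu19}}]\label{thm:resolution}
Let $\cT^p_{\mathrm{Liu}}\subset\mathcal A^{p,0}$ be the sheaf of $\Q$-vector spaces generated by the forms $d'v(f_1)\wedge\dots\wedge d'v(f_p)$. Then $\mathcal A^{p,\bullet}$ is a fine resolution of $\cT^p_{\mathrm{Liu}}\otimes_\Q\R$.
\end{theorem}

\subsection{Duality and positivity}

Suppose that $H^{*,*}(X)$ is finite dimensional and satisfies Conjecture \ref{conj:liu}. Then $H^n(X)$ carries a unique representation of $\mathrm{SL}_2(\R)$ in which $\mathrm{diag}(t,t^{-1})$ acts on $H^{p,q}$ by $t^{p-q}$, and the element $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ of the Lie algebra acts by $N$. We write $C$ for the action of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\mathrm{SL}_2(\R)$. It plays the part of the Weil operator.

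A vector of weight zero killed by $N$ is invariant. Hence every multilinear map compatible with $N$ and with the grading by $p-q$ commutes with $C$.

\begin{definition}\label{def:package}
Let $X$ be smooth and projective of dimension $d$. Below, $L$ runs through the first Chern classes of ample line bundles and $n$ through the integers $0,\dots,d$.
\begin{enumerate}
\item \emph{Poincar\'e duality} means that $\int\alpha\wedge\beta$ is a perfect pairing between $H^{p,q}(X)$ and $H^{d-p,d-q}(X)$, for all $p$ and $q$.
\item \emph{Hard Lefschetz} means that $L^{d-n}:H^n(X)\to H^{2d-n}(X)$ is bijective.
\item The \emph{Hodge--Riemann relations} mean that the form
\begin{equation}\label{eq:HR}
(\alpha,\beta)\mapsto(-1)^{n(n-1)/2}\int\alpha\wedge C\beta\wedge L^{d-n}
\end{equation}
is positive definite on the kernel of $L^{d-n+1}$ in $H^n(X)$.
\end{enumerate}
\end{definition}

The form \eqref{eq:HR} is symmetric, since $C^2=(-1)^n$. On a compact K\"ahler manifold, the same formula gives the classical relations if $C$ acts on classes of type $(p,q)$ by $i^{q-p}$.

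\subsection{Cycles on abelian varieties}

\begin{theorem}\label{thm:cycles}
\begin{enumerate}
\item For an abelian variety over a finite field, the Galois invariant classes in $H^{2j}_\ell(j)$ are spanned by algebraic classes, for all $j$.
\item Let $Y$ be an abelian variety of dimension $b$ over an algebraically closed field. Then $\ell$-adic homological equivalence and numerical equivalence agree on $Y$. For $h$ ample and $2j\leqslant b$, the form $(-1)^j\deg(z\cdot z'\cdot h^{b-2j})$ is positive definite on the numerical classes of codimension $j$ killed by $h^{b-2j+1}$.
\end{enumerate}
\end{theorem}

Milne proved that these statements follow from the Hodge conjecture for complex CM abelian varieties \cite[Theorem 7.1]{Mil99}, \cite[\S 3]{Mil02}. That conjecture is the main theorem of \cite{OAI}.

\begin{lemma}\label{lem:motives}
Let $P$ and $P'$ be motives of abelian type over an algebraically closed field.
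\begin{enumerate}
\item The numerically trivial endomorphisms of $P$ form a nilpotent ideal.
\item A morphism $P\to P'$ that is bijective on $\ell$-adic cohomology is an isomorphism.
\item There is a decomposition $P=\bigoplus P^n$, in which $P^n$ is a summand of a finite sum of motives $\mathfrak P^m(A)(\frac{m-n}2)$ with $m\equiv n \bmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the nilpotence theorem for finite dimensional motives \cite{Kim}, \cite[\S 9]{AK}. By Theorem \ref{thm:cycles}(2) and \cite{Jan}, homological motives of abelian type form a semisimple abelian category. So the morphism in (2) is invertible modulo homological equivalence, and it is invertible by (1).

For (3), the projector defining $P$ respects the weight grading modulo homological equivalence. Idempotents lift modulo a nilpotent ideal, uniquely up to conjugation, so this projector is conjugate to a graded one.
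\end{proof}

\section{Tropical symbols and valued fields}\label{sec:symbols}

Here we attach a graded ring $T^*(F)$ to each valued field. These rings assemble into a sheaf on any analytic space, and Proposition \ref{prop:comparison} identifies this sheaf with Liu's on algebraic varieties. The underlying description of germs of tropicalizations by residue fields goes back to Ducros \cite{Duc}.

\subsection{Symbols of a valued field}

Set $G(F)=F^\times/K^\times(1+F^{\circ\circ})$. There is an exact sequence
\[ 0\to\tilde F^\times/k^\times\to G(F)\to v(F^\times)/\Gamma\to0. \]

\begin{definition}
A \emph{direction} of $F$ is a homomorphism $w:G(F)\to\R$ whose restriction to $\tilde F^\times$ is a valuation, possibly trivial. It induces a ring homomorphism
\[ w_*:\ext^*_\Q\, G(F)_\Q\to\ext^*_\Q\,\R. \]
The ring $T^*(F)$ of \emph{tropical symbols} is the quotient of the source by the intersection of the kernels of all the $w_*$.
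\end{definition}

Note that the exterior powers of $\R$ are taken over $\Q$.

\begin{lemma}\label{lem:fields}
\begin{enumerate}
\item For an extension $F'/F$ of valued fields, $T^*(F)\to T^*(F')$ is injective. It is bijective if $F$ and $F'$ have the same residue field and value group. The functor $T^*$ commutes with filtered unions.
\item The ring $T^*(F)$ is a quotient of the rational Milnor $K$-theory $K^M_*(F)_\Q$.
\item If $F$ is complete and $F'/F$ is finite Galois, then $T^*(F)=T^*(F')^{\Gal(F'/F)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Directions of $F'$ restrict to directions of $F$. Conversely, let $w$ be a direction of $F$, and extend its valuation on $\tilde F$ to a real valuation on $\tilde F'$. The subgroups $G(F)$ and $\tilde F'^\times/k^\times$ of $G(F')$ meet in $\tilde F^\times/k^\times$, so we get a homomorphism on their sum. It extends to $G(F')$ because $\R$ is divisible. Thus every direction extends, and (1) follows.

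For (2), let $f\neq0,1$. If $v(f)\neq0$ or $v(1-f)\neq0$, one of $f$, $1-f$ and $f/(1-f)$ is trivial in $G(F)$. Otherwise, the ultrametric inequality in $\tilde F$ shows that $w$ vanishes on one of them. In all cases $w(f)\wedge w(1-f)=0$.

In Milnor $K$-theory, the norm followed by restriction is the sum of the Galois conjugates. With (2), this shows that every invariant symbol comes from $F$, which gives (3).
\end{proof}

Let $f=(f_1,\dots,f_m)$ be a family in $F^\times$. An element $\omega\in\ext^p\Q^m$ defines a symbol $\omega(f)\in T^p(F)$. We also view $\omega$ as an alternating form on $\R^m$. Put
\[ \Sigma(f)=\{(w(f_1),\dots,w(f_m))\mid w\text{ a direction of }F\}\subset\R^m. \]

\begin{lemma}\label{lem:fan}
\begin{enumerate}
\item The set $\Sigma(f)$ is the support of a rational fan. We have $\omega(f)=0$ if and only if $\omega$ vanishes on the linear span of each cone.
\item Let $f$ be a family of invertible functions on an affinoid space, and let $x$ be a point. There is a neighbourhood $V$ of $x$ such that, for all $y\in V$ and all directions $w$ of $\cH(y)$,
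\[ v(f(y))-v(f(x))+\varepsilon\, w(f(y))\in\Sigma(f(x))\quad\text{for all small }\varepsilon\geqslant0. \]
In particular, if $\omega(f(x))=0$, then $\omega(f(y))=0$ for all $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may change the basis of $\Z^m$ and multiply the $f_i$ by constants. As $\Gamma$ is divisible, we can thus assume that $v(f_i)=0$ for $i\leqslant e$, and that the other $v(f_i)$ are linearly independent in $\R/\Gamma$. Let $Z\subset\mathbb G_{m,k}^e$ be the closure of the point $(\tilde f_1,\dots,\tilde f_e)$.

The values taken on the coordinates by the real valuations of $k(Z)$ form the rational fan $\Trop(Z)$ \cite{BG,MS}. Each such valuation extends to $\tilde F$, and then to a direction with arbitrary values on $f_{e+1},\dots,f_m$. Therefore
\[ \Sigma(f)=\Trop(Z)\times\R^{m-e}. \]
A point in the span of a rational cone $\sigma$ is a linear map $\Q^m/\sigma^\perp\to\R$, and this map is injective for a sufficiently general point of $\sigma$. This proves (1).

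For (2), normalize $f(x)$ as above. Choose a finite tropical basis of $Z$ \cite[\S 2.6]{MS}. Thus $u\in\Trop(Z)$ if and only if, for each polynomial of the basis, the minimum of $\langle\nu,u\rangle$ over its exponents $\nu$ is attained at least twice. Lift each polynomial to a polynomial $P=\sum c_\nu t^\nu$ over $K^\circ$ with the same exponents. The inequalities
\[ v(P(f))>\min_\nu v(c_\nu f^\nu) \]
hold at $x$, hence on a neighbourhood $V$.

At $y\in V$, divide the terms of minimal valuation by one of them. The residues of the quotients add up to zero, so the minimum of $w$ among these terms is attained at least twice. This gives the displayed inclusion. It implies that $w(f(y))$ lies in the span of a cone of $\Sigma(f(x))$, whence the last assertion.
\end{proof}

\subsection{The sheaf of symbols}

\begin{definition}
Let $X$ be an analytic space. A section of $\cT^p_X$ over an open set $U$ is a family of symbols $s_x\in T^p(\cH(x))$, for $x\in U$, with the following property. Each point has a neighbourhood that is a finite union of affinoid domains, on each of which $s$ has the form $\omega(f)$ for a family $f$ of invertible functions.
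\end{definition}

The stalk of $\cT^p_X$ at $x$ is $T^p(\cH(x))$. Indeed, on an affinoid domain containing $x$, every element of $G(\cH(x))$ is the class of a function invertible near $x$. By Lemma \ref{lem:fan}(2), two sections that agree at $x$ agree near $x$, so these local lifts glue and are unique.

The sheaves $\cT^p$ are contravariant in the space. By the description of the stalks, their formation commutes with restriction to analytic domains and to fibres of morphisms.

\begin{prop}\label{prop:comparison}
Let $X$ be a smooth variety over $K$. Sending $f$ to $d'v(f)$ identifies $\cT^*_{X^\an}$ with $\cT^*_{\mathrm{Liu}}$. Hence
\[ H^{p,q}(X)=H^q(X^\an,\cT^p\otimes_\Q\R). \]
\end{prop}

\begin{proof}
Both sheaves are quotients of $\ext^p\cO^\times_\Q$, and we compare the kernels at a point $x$. Put $a=v(f(x))$. By Lemma \ref{lem:fan}(2), the map $v(f)$ sends a neighbourhood of $x$ into $a+\Sigma(f(x))$. So if $\omega(f(x))=0$, the associated differential form vanishes near $x$.

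Conversely, suppose that the form vanishes near $x$. After multiplying the $f_i$ by sections of $1+\cO^{\circ\circ}$, we may assume that they are algebraic. Tropical charts form a basis of the topology, and a form given on a chart vanishes only if it vanishes on the tropicalization \cite[\S\S 4--5]{Gub16}, \cite[\S 3.2]{CLD}. After enlarging $f$, we may therefore assume that it is a closed immersion of a Zariski neighbourhood $U$ of $x$ into $\Gm^m$, and that $\omega$ vanishes on every polyhedron of $\Trop(U)$ containing $a$.

Apply the argument of Lemma \ref{lem:fan}(2) to a tropical basis of $U$. It gives $a+\varepsilon w(f(x))\in\Trop(U)$ for every direction $w$ and all small $\varepsilon\geqslant0$. So $w(f(x))$ is tangent to one of these polyhedra. Their tangent spaces are rational, so $\omega(f(x))=0$. The last statement follows from Theorem \ref{thm:resolution}.
\end{proof}

\section{Main results}\label{sec:main}

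We now give the precise version of Theorem \ref{thm:intro-ring}, to be proved in Section \ref{sec:av}, and derive Theorem \ref{thm:intro-av} and Corollary \ref{cor:intro-numbers} from it.

Let $A$ be an abelian variety of dimension $g$ over $K$. By Raynaud's uniformization \cite{BL}, \cite[\S 4]{Gub10}, we have $A^\an=E^\an/\Lambda$, where $\Lambda\subset E(K)$ is a lattice and $E$ is an extension
\[ 0\to \Hom(M,\Gm)\to E\xrightarrow{\ \psi\ }B\to0. \]
The abelian variety $B$ has a smooth formal model $\mathcal B$, with special fibre $\bar B$.

A character $m\in M$ gives a line bundle $\cL_m\in\Pic^0(\mathcal B)$ and a trivialization $e_m$ of $\psi^*\cL_m$. Put $x_m=-\log\|e_m\|$, for the model metric. These functions define a proper map
\[ \tau:E^\an\to\Hom(M,\R), \]
which is equivariant for translations and maps $\Lambda$ isomorphically onto a full lattice. We extend $m\mapsto x_m$ linearly to $M_\R$.

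\begin{theorem}\label{thm:main}
The functions $x_m$ are smooth, and $d'x_m$ and $d''x_m$ descend to $d''$-closed forms on $A^\an$. There is a ring homomorphism $c:\CH^*(\bar B)\to\bigoplus_j H^{j,j}(A)$ with the following properties.
\begin{enumerate}
\item The classes $d'x_m$, $d''x_m$ and $c(z)$ define an isomorphism of bigraded algebras
\[ \ext^*(M_\R\oplus M_\R)\otimes_\Q\CH^*(\bar B)\xrightarrow{\ \sim\ }H^{*,*}(A). \]
\item We have $N\circ c=0$.
\item If $\cL$ is ample, there are a basis $(m_i)$ of $M_\R$ and an ample class $h$ on $\bar B$ such that $c_1(\cL)=\sum_i d'x_{m_i}\wedge d''x_{m_i}+c(h)$.
\item Multiplication by $2$ on $A$ acts on $H^n(A)$ by $2^n$.
\end{enumerate}
\end{theorem}

The two deductions below also use that rational and numerical equivalence agree on $\bar B$, which is part of Proposition \ref{prop:frobenius}.

\begin{proof}[Proof of Theorem \ref{thm:intro-av}]
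Finite dimensionality follows from (1). Let $\mathrm{SL}_2(\R)$ act on $M_\R\oplus M_\R=M_\R\otimes\R^2$ through $\R^2$, and trivially on the Chow ring. By (2), the lowering operator of this representation is $N$. Its weight on $H^{p,q}$ is $p-q$, so Conjecture \ref{conj:liu} holds.

Both tensor factors satisfy Poincar\'e duality. The line $H^{g,g}(A)$ is spanned by $c_1(\cL)^g$, whose integral is positive. Hence $H^{*,*}(A)$ satisfies Poincar\'e duality.

Identify the exterior algebra with the real cohomology of a complex torus $J$ with coordinates $z_i$, by sending $d'x_{m_i}$ and $d''x_{m_i}$ to the real and imaginary parts of $dz_i$. The first summand in (3) becomes a K\"ahler class, and $C$ becomes the classical operator.

The ring $\CH^*(\bar B)$ satisfies hard Lefschetz \cite{Kun}. By Theorem \ref{thm:cycles}(2), it is an orthogonal sum of strings $\Q[h]z$, where $z$ is primitive of some codimension $j$ and $(-1)^j\deg(z^2h^{b-2j})>0$, with $b=\dim\bar B$. The corresponding summand of $H^*(A)$ is the cohomology of $J\times\mathbb P^{b-2j}(\mathbb C)$, shifted by $2j$, with its integral multiplied by a constant of sign $(-1)^j$. The shift also multiplies the sign in \eqref{eq:HR} by $(-1)^j$. So hard Lefschetz and the Hodge--Riemann relations follow from the same statements for these K\"ahler manifolds.
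\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro-numbers}]
Frobenius is semisimple on $H^{2j}_\ell(\bar B)=\ext^{2j}H^1_\ell(\bar B)$. Thus Theorem \ref{thm:cycles} gives $\dim\CH^j(\bar B)=\rho_j$, and we apply (1).
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:intro-av} use Theorem \ref{thm:cycles} only for $\bar B$ itself. When $\dim\bar B\leqslant4$, one can replace \cite{OAI} by the results of Broe \cite{Bro} and Ancona \cite{Anc}.
\end{remark}

\section{Homotopy invariance}\label{sec:homotopy}

In this section, a \emph{disc} is a space $\{|t|\leqslant a\}$ with $a\in|K^\times|$. An \emph{annulus} is either a space $\{a\leqslant|t|\leqslant a'\}$ with $a\leqslant a'$ in $|K^\times|$, or a circle $\{|t|=a\}$ of any radius $a>0$.

\begin{prop}\label{prop:disc}
Let $D$ be a disc or an annulus over a complete valued field $F$. Then $H^i(D,\cT^*)=0$ for $i>0$. The $T^*(F)$-module $H^0(D,\cT^*)$ is free, with basis $1$ for a disc and $1,t$ for an annulus.
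\end{prop}

\begin{proof}
We assume in the first two steps that $F$ is algebraically closed.

\emph{Step 1: reduction to degree one.} Let $\mathcal G=\big(\cO^\times/F^\times(1+\cO^{\circ\circ})\big)_\Q$. We claim that multiplication induces an isomorphism
\begin{equation}\label{eq:milnor}
\mathcal G\otimes_\Q T^{p-1}(F)\xrightarrow{\ \sim\ }\cT^p/T^p(F),
\end{equation}
where $T^p(F)$ is viewed as a constant subsheaf. This is an analogue of Milnor's exact sequence for $K^M_*(F(t))$. At points of type $1$ or $4$, both stalks vanish.

Let $y$ be the point of type $2$ or $3$ given by a closed disc of radius $\delta$. Choose representatives $a_j$ of the $F$-points of this disc for the relation $|a-a'|<\delta$. There is only one if $y$ has type $3$. The functions $t-a_j$ generate $\mathcal G_y$. By the Steinberg relation for
\[ \frac{t-a}{a'-a}+\frac{t-a'}{a-a'}=1, \]
the symbol $(t-a)\wedge(t-a')$ lies in the ideal generated by $T^1(F)$. So \eqref{eq:milnor} is surjective at $y$.

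For injectivity, consider a finite relation
\[ \omega+\sum_j(t-a_j)\wedge\omega_j=0,\qquad\omega\in T^p(F),\quad\omega_j\in T^{p-1}(F), \]
and suppose that $\omega_0\neq0$. Choose a direction $w$ of $F$ with $w_*\omega_0\neq0$. For every real $\gamma$, it extends to a direction of $\cH(y)$ with $w(t-a_0)=\gamma$. This is clear in type $3$. In type $2$, choose $\lambda\in F$ of absolute value $\delta$. The residue field is $\tilde F(z)$, where $z$ is the residue of $(t-a_0)/\lambda$, and we use the Gauss valuation with $w(z)=\gamma-w(\lambda)$.

For large $\gamma$, we have $w(t-a_j)=w(a_0-a_j)$ for the other indices $j$. The relation then reads $\gamma\wedge w_*\omega_0+\xi=0$, with $\xi$ independent of $\gamma$. Both $\xi$ and $w_*\omega_0$ lie in $\ext^*W$ for some finite dimensional $\Q$-subspace $W\subset\R$. Taking $\gamma\notin W$ gives a contradiction.

\emph{Step 2: the cohomology of $\mathcal G$.} The space $D$ is an inverse limit of finite trees. So constant sheaves on $D$ are acyclic, and all sheaves have zero cohomology in degrees $\geqslant2$. In particular $H^1(D,\mathcal G)$ is a quotient of $H^1(D,\cO^\times)_\Q=\Pic(D)_\Q=0$.

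A germ of $\mathcal G$ at $y$ is represented by some $f\in F(t)^\times_\Q$. It is determined by the slopes of $v(f)$ along the branches of $\mathbb P^{1,\an}_F$ at $y$, and these slopes add up to zero. By compactness, a global section is supported on a finite forest, and its slope is constant along each edge.

If the section is not zero, start at a point of its support and keep following branches of positive slope. The path must leave $D$, and so must the path following negative slopes. Hence a nonzero section has nonzero slope along at least two branches leaving $D$. A disc has one such branch. An annulus has two, and $t$ has nonzero slope along both. So $H^0(D,\mathcal G)$ is $0$ for a disc and $\Q t$ for an annulus. With \eqref{eq:milnor}, this settles the algebraically closed case.

\emph{Step 3: descent.} Let $F'/F$ be finite Galois. By Lemma \ref{lem:fields}(3), applied on stalks, $\cT^p_D$ is the sheaf of Galois invariants in the direct image of $\cT^p_{D_{F'}}$. Hence
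\[ H^i(D,\cT^p)=H^i(D_{F'},\cT^p)^{\Gal(F'/F)}. \]
Let $\Omega$ be the completion of a separable closure of $F$, which is algebraically closed. The compact space $D_\Omega$ is the inverse limit of the $D_{F'}$. By Lemma \ref{lem:fields}(1), its sheaf $\cT^p$ is the direct limit of the inverse images of theirs. So $H^i(D_\Omega,\cT^p)=\varinjlim H^i(D_{F'},\cT^p)$, and taking Galois invariants finishes the proof.
\end{proof}

\begin{cor}\label{cor:homotopy}
Let $X$ be an analytic space, $D$ a disc or an annulus, and $\mathrm{pr}:X\times D\to X$ the projection. Then $R\,\mathrm{pr}_*\cT^*$ is a free $\cT^*_X$-module placed in cohomological degree $0$, with basis $1$ for a disc and $1,t$ for an annulus.
\end{cor}

\begin{proof}
The map $\mathrm{pr}$ is topologically proper, and its fibre at $x$ is $D_{\cH(x)}$. Apply proper base change and Proposition \ref{prop:disc}.
\end{proof}

\section{Cohomology in the case of good reduction}\label{sec:good}

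We first move the computation to the special fibre, and then let Frobenius act.

Let $Y$ be a smooth variety over $k$. Let $K^T_p(k(Y))$ be the quotient of $\ext^pk(Y)^\times_\Q$ by the common kernel of the maps $w_*$, where $w$ runs through the real valuations of $k(Y)$. By Lemma \ref{lem:fan}(1), this is the tropical $K$-group of \cite{Mik1}. Let $\cK^p$ be the Zariski sheaf of rational Milnor $K$-groups on $Y$, and let $\cF^p$ be its image in the constant sheaf $K^T_p(k(Y))$.

Suppose that $Y$ is the special fibre of a smooth formal scheme $\mathfrak Y$. Through its local lifts, a unit on an open set $U\subset Y$ defines a section of $\cT^1$ on $]U[$. Reduction is a morphism of sites from the G-topology of $\mathfrak Y_\eta$ to the Zariski topology of $Y$. Passing to the G-topology does not change the cohomology of a sheaf \cite[\S 1.3]{Ber93}. So reduction induces multiplicative maps $H^q(Y,\cK^p)\to H^q(\mathfrak Y_\eta,\cT^p)$.

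\begin{prop}\label{prop:special}
\begin{enumerate}
\item These maps factor through isomorphisms
\[ H^q(Y,\cF^p)\xrightarrow{\ \sim\ } H^q(\mathfrak Y_\eta,\cT^p). \]
\item The maps $H^q(Y,\cK^p)\to H^q(Y,\cF^p)$ extend to a morphism of bigraded additive functors on Chow motives over $k$. A Tate twist shifts the bidegree by $(1,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the presheaf of complexes $\mathfrak Y\mapsto R\Gamma(\mathfrak Y_\eta,\cT^p)$ on smooth formal schemes. It is invariant under products with the formal affine line, by Corollary \ref{cor:homotopy}.

It also satisfies Nisnevich excision. Indeed, let $\mathfrak U\subset\mathfrak Y$ be open, with complement $Z$. Then $\mathfrak U_\eta$ is closed in the compact space $\mathfrak Y_\eta$, so the fibre of the restriction map is $R\Gamma_c(]Z[,\cT^p)$. An \'etale morphism that is an isomorphism over $Z$ induces an isomorphism of tubes \cite[Lemma 4.4]{Ber99}.

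Ayoub's theorem \cite[Theorem 3.1.10]{AGV} states that composition with the special fibre functor is an equivalence between homotopy invariant Nisnevich sheaves of complexes on smooth $k$-schemes and those on smooth formal schemes. Hence
\[ R\Gamma(\mathfrak Y_\eta,\cT^p)=\mathsf F^p(Y) \]
for such a sheaf $\mathsf F^p$ over $k$.

We use the following results of Morel \cite[\S\S 6.2, 6.4]{Mor05}. The cohomology sheaves of $\mathsf F^p$ are strictly $\mathbb A^1$-invariant. Sheaves with this property are stable under kernels and cokernels, their sections on a smooth variety inject into the generic stalk, and their Zariski and Nisnevich cohomology agree.

The tubes of the nonempty open subsets of $Y$ are compact, and their intersection is a single point $y$. The field $\cH(y)$ has residue field $k(Y)$ and value group $\Gamma$ \cite[\S 2.4]{Ber90}. Since smooth affine varieties lift, the generic stalk of $\mathsf F^p$ on any $Y$ is
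\[ T^p(\cH(y))=K^T_p(k(Y)), \]
placed in degree $0$. So $\mathsf F^p$ is a single sheaf.

Morphisms of smooth affine varieties also lift, so the symbols of units give a natural map $\cK^p\to\mathsf F^p$. The source is the unramified Milnor $K$-sheaf \cite{Ker}, which is strictly $\mathbb A^1$-invariant. The map is surjective on generic stalks, hence surjective for the Nisnevich topology. Its kernel has no Nisnevich $H^1$ on local schemes, so it is surjective for the Zariski topology. Thus $\mathsf F^p=\cF^p$, which proves (1).

Put $\cK^p=\cF^p=0$ for $p<0$. Corollary \ref{cor:homotopy} for the unit circle gives
\[ \cF^p(Y\times\Gm)=\cF^p(Y)\oplus t\wedge\cF^{p-1}(Y), \]
and the same formula holds for $\cK^*$. So $\cK^*\to\cF^*$ is a morphism of rational homotopy modules, and it is represented in the rational stable motivic homotopy category of $k$ \cite[\S 5.2]{Mor04}. As $-1$ is a square in $k$, this category is $\mathrm{DM}(k,\Q)$ \cite[\S\S 16.1--16.2]{CD}. It contains the Chow motives, which proves (2).
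\end{proof}

\begin{prop}\label{prop:frobenius}
Let $Y$ be an abelian variety over $k$. Then $H^q(Y,\cF^p)=0$ for $q\neq p$, and the map
\[ \CH^p(Y)=H^p(Y,\cK^p)\to H^p(Y,\cF^p) \]
is bijective. Moreover, rational and numerical equivalence agree on $Y$.
\end{prop}

The last assertion is Kahn's theorem \cite{Kah}, given the Tate conjecture. His method applies to both sheaves.

\begin{proof}
Choose a model of $Y$ over a field with $s$ elements, with Frobenius endomorphism $\pi$. Let $\mathcal S$ be $\cK$ or $\cF$. These sheaves are defined in the same way over finite fields, and their formation commutes with the limit over the finite subfields of $k$. So every class in $H^q(Y,\mathcal S^p)$ comes from the model over a field with $s^n$ elements, for some $n$. On that model, $\pi^n$ is the identity on points and raises functions to the power $s^n$. It therefore multiplies the class by $s^{np}$.

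By Lemma \ref{lem:motives}(1), the subalgebra $\Q[\pi]\subset\End(\h(Y))$ is finite dimensional. Let $e$ be its idempotent corresponding to the eigenvalues $\lambda$ such that $\lambda/s^p$ is a root of unity, and let $P$ be the image of $e$. Every $\pi^n-s^{np}$ is invertible on the image of $1-e$. Hence
\[ H^q(Y,\mathcal S^p)=H^q(P,\mathcal S^p). \]

Frobenius is semisimple on the cohomology of $Y$. By Theorem \ref{thm:cycles}(1), the $\ell$-adic realization of $P$ is spanned by cycles of codimension $p$, and its dual by cycles of dimension $p$. We obtain maps
\[ \one(-p)^{\rho_p}\to P\to\one(-p)^{\rho_p} \]
that are bijective on cohomology. Their composite is an invertible matrix, so $\one(-p)^{\rho_p}$ is a summand of $P$. The complement has no cohomology, and it vanishes by Lemma \ref{lem:motives}(1). Consequently
\[ H^q(Y,\mathcal S^p)=H^{q-p}(\Spec k,\mathcal S^0)^{\rho_p}. \]
Since $\cK^0=\cF^0=\Q$, the first two assertions follow. The chosen cycles of codimension $p$ form a basis of $\CH^p(Y)$, and they pair perfectly with those of dimension $p$. This gives the last assertion.
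\end{proof}

\section{Application to abelian varieties}\label{sec:av}

We return to the notation of Section \ref{sec:main}. After constructing the classes that appear in Theorem \ref{thm:main}, we prove the theorem from three lemmas. They concern the fibres of $\tau$, derivations of the Chow ring, and ample line bundles.

\subsection{Construction of the classes}

Let $m\in M$. The group $\Pic^0(\bar B)$ is torsion, so $\cL_{nm}$ is trivial on $\bar B$ for some $n>0$. Lift a trivialization to generators $\sigma_U$ on the members of a finite affine cover of $\mathcal B$. The functions $e_{nm}/\sigma_U$ are invertible on $\psi^{-1}(]U[)$, they have valuation $nx_m$, and they agree modulo $1+\cO^{\circ\circ}$.

Near any point of $E^\an$, all of them are congruent modulo $1+\cO^{\circ\circ}$ to a single invertible function $f$: it suffices to impose the congruence at that point. Hence $x_m=v(f)/n$ is smooth, and $d'x_m$ is a section of $\cT^1$. Translation by $\Lambda$ changes $x_m$ by a constant, so $d'x_m$ and $d''x_m$ descend to $A^\an$.

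The image of $\Lambda$ in the torsion group $\bar B(k)$ is finite. Let $Y$ be the quotient of $\bar B$ by this image. The reduction map $E^\an\to\bar B\to Y$ descends to a map
\[ \mathrm{red}:A^\an\to Y. \]
The inverse image of an open set $U\subset Y$ is a closed analytic domain, on which the units of $U$ define sections of $\cO^\times/(1+\cO^{\circ\circ})$. As in Section \ref{sec:good}, we get multiplicative maps $H^j(Y,\cK^j)\to H^j(A^\an,\cT^j)$.

The isogeny $\bar B\to Y$ identifies the rational Chow rings. With Bloch's formula, we therefore obtain
\[ c:\CH^j(\bar B)\to H^{j,j}(A). \]
We normalize $c$ by signs depending only on $j$, so that it is a ring homomorphism and follows the sign convention of $c_1$ on line bundles.

\subsection{Computation of the cohomology ring}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the proper map
\[ \bar\tau:A^\an\to S=\Hom(M,\R)/\Lambda. \]
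Its fibres are those of $\tau$. By Lemma \ref{lem:fibres}, the products of the classes $d'x_m$ and $c(z)$ identify the cohomology of every fibre with $\ext^*M_\Q\otimes\CH^*(\bar B)$. By proper base change, these global classes split $R\bar\tau_*\cT^*$ into a sum of shifted constant sheaves. Thus
\[ H^{*,*}(A)=H^*(S,\R)\otimes\ext^*M_\Q\otimes\CH^*(\bar B). \]
The first factor is the exterior algebra on the classes $d''x_m$. This proves (1).

Write $Nc(z)=\sum_\mu\mu\otimes\delta_\mu(z)$, where $\mu$ runs through a monomial basis of the exterior algebra. Since $N$ is a derivation, so is each $\delta_\mu$. If $\mu$ has bidegree $(a,a')$, then $\delta_\mu$ lowers the codimension by $a+1$. So $\delta_\mu=0$ by Lemma \ref{lem:derivation}, which proves (2).

Part (3) is Lemma \ref{lem:ample}. Finally, multiplication by $2$ doubles $x_m$ and commutes with $\mathrm{red}$. It acts by $4^j$ on $\CH^j(\bar B)$, because this group injects into cohomology. This gives (4).
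\end{proof}

\begin{lemma}\label{lem:fibres}
For $u\in\Hom(M,\R)$, restriction of the classes $d'x_m$ and $c(z)$ gives an isomorphism
\[ \ext^*M_\Q\otimes\CH^*(\bar B)\xrightarrow{\ \sim\ }H^*(\tau^{-1}(u),\cT^*). \]
\end{lemma}

\begin{proof}
The map $\psi:\tau^{-1}(u)\to B^\an$ is topologically proper. Its fibre at $y$ is a product of $r$ circles over $\cH(y)$. As coordinates we take $t_i=e_{m_i}/\sigma_i$, where $(m_i)$ is a basis of $M$ and $\sigma_i$ is a local generator of $\cL_{m_i}$.

By repeated use of Corollary \ref{cor:homotopy}, the cohomology of this fibre is $T^*(\cH(y))\otimes\ext^*(t_1,\dots,t_r)$, in cohomological degree $0$. On the fibre, $d'x_{m_i}$ differs from $t_i$ by an element of $T^1(\cH(y))$. Hence the $d'x_m$ give an isomorphism
\[ \ext^*M_\Q\otimes\cT^*_{B^\an}\xrightarrow{\ \sim\ } R\psi_*\cT^*. \]
We conclude by Propositions \ref{prop:special} and \ref{prop:frobenius}, applied to $\mathcal B$.
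\end{proof}

The next lemma is the classical argument of Blanchard and Deligne.

\begin{lemma}\label{lem:derivation}
Every derivation $\delta$ of negative degree of $\CH^*(\bar B)\otimes\R$ is zero.
\end{lemma}

\begin{proof}
Let $h$ be ample. Then $\delta h$ is a scalar and $0=\delta(h^{b+1})=(b+1)h^b\,\delta h$, so $\delta h=0$. If $z$ is primitive of codimension $j$, it follows that $h^{b-2j+1}\delta z=0$. As $\delta z$ has codimension less than $j$, hard Lefschetz gives $\delta z=0$. The class $h$ and the primitive classes generate the ring.
\end{proof}

\begin{lemma}\label{lem:ample}
Let $\cL$ be ample on $A$. There are a basis $(m_i)$ of $M_\R$ and an ample class $h$ on $\bar B$ such that $c_1(\cL)=\sum_id'x_{m_i}\wedge d''x_{m_i}+c(h)$.
\end{lemma}

\begin{proof}
By \cite[\S 6]{BL} and \cite[\S 4]{Gub10}, the pull-back of $\cL$ to $E^\an$ is $\psi^*\mathcal M$, for an ample line bundle $\mathcal M$ on $\mathcal B$. Moreover, the model metric of $\mathcal M$ becomes $\Lambda$-invariant after multiplication by $\exp(-Q\circ\tau)$, where $Q$ is the sum of a positive definite quadratic form and a linear form. Let $h$ be the class of $\mathcal M$ on $\bar B$. After replacing $\cL$ by a power, we may assume that $\mathcal M|_{\bar B}$ comes from a line bundle $\mathcal M'$ on $Y$.

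Both $\cL$ and $\mathrm{red}^*\mathcal M'$ define torsors on $A^\an$ under $\cO^\times/(1+\cO^{\circ\circ})$. Metrics and Chern forms make sense for such torsors, and the first Chern class of the second one is $c(h)$.

Give the difference of the two torsors the quotient of the invariant metric by the model metric. Its pull-back to $E^\an$ has a section of norm $\exp(-Q\circ\tau)$. So this metric is smooth, and
\[ c_1(\cL)-c(h)=d'd''(Q\circ\tau). \]
It remains to choose coordinates in which the Hessian of $Q$ is the identity.
\end{proof}

\section{Application to motives of abelian type}\label{sec:type}

We first let correspondences act on Dolbeault cohomology. Theorem \ref{thm:intro-type} is then proved by passing to summands. The positivity statement needs a further comparison, which is Lemma \ref{lem:forms}.

\begin{prop}\label{prop:functor}
The functor $H=H^{*,*}$ extends to an additive, lax symmetric monoidal functor on Chow motives over $K$, with $H^{p,q}(P(1))=H^{p+1,q+1}(P)$. The resulting cycle class map $\cl$ is $c_1$ on divisors, and $N\circ\cl=0$.
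\end{prop}

\begin{proof}
We use the criterion of D\'eglise--Mazzari \cite[Proposition 1.4.10]{DM}. It starts from a graded commutative monoid $(E_p)_{p\geqslant0}$ in complexes of presheaves, and a cocycle of degree $1$ in $E_1(\Gm)$. It represents the cohomology of the $E_p$, with its products, by a ring spectrum in rational motives, under four conditions:
\begin{itemize}
\item the $E_p$ satisfy Nisnevich excision;
\item they are $\mathbb A^1$-invariant;
\item the cocycle identifies $H^n(X,E_p)$ with $H^{n+1}(X\times\Gm,E_{p+1})/H^{n+1}(X,E_{p+1})$;
\item inversion on $\Gm$ changes the sign of the class of the cocycle.
\end{itemize}

Take $E_p(X)=\mathcal A^{p,\bullet}(X^\an)$, graded by total degree, and the cocycle $d'v(t)$. Excision holds because an \'etale morphism that is an isomorphism over a closed subscheme $Z$ is a local isomorphism of analytic spaces along $Z^\an$ \cite[Theorem 3.4.1]{Ber93}. The next two conditions follow from Proposition \ref{prop:comparison} and Corollary \ref{cor:homotopy}, by exhausting $\mathbb A^1$ with discs and $\Gm$ with annuli. The last one is clear. The case of $\cT^0$ in the same corollary shows that the cohomology of a variety vanishes in negative twists.

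By the projective bundle formula, $H^{1,1}(\mathbb P^n)$ is a line. So $\cl$ and $c_1$ differ on very ample divisors by a universal nonzero constant, which we remove by rescaling the Tate twist. Chow groups are spanned by polynomials in Chern classes, and pull-back to a flag bundle is injective on $H$. Since $N$ is a derivation killing first Chern classes, it kills all cycle classes.
\end{proof}

The same splitting argument shows that $\cl$ agrees, up to sign, with the tropical cycle class map of \cite{Liu17}.

\begin{proof}[Proof of Theorem \ref{thm:intro-type}]
\emph{Finiteness and duality.} For an abelian variety $A$, the motivic trace and the integral agree on the line $H^{g,g}(A)$, since both send $c_1(\cL)^g$ to the degree of $\cL$. So, by Theorem \ref{thm:intro-av}, the pairing
\[ H(P)\times H(P^\vee)\to H(\one)=\R \]
is a perfect pairing of finite dimensional spaces for $P=\h(A)(j)$. This property passes to sums and summands, and hence to $\h(X)$. In particular $H^{d,d}(X)$ is a line, and there too the trace is the integral.

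\emph{Monodromy.} Let $\gamma$ be a correspondence between varieties $X$ and $X'$ of abelian type. We have
\[ \int_{X'}\gamma_*\alpha\wedge\beta=\int_{X\times X'}\cl(\gamma)\wedge\mathrm{pr}_1^*\alpha\wedge\mathrm{pr}_2^*\beta. \]
The derivation $N$ kills $\cl(\gamma)$, and $\int\circ N=0$ for reasons of bidegree. Therefore
\[ \int_{X'}\gamma_*N\alpha\wedge\beta=-\int_{X'}\gamma_*\alpha\wedge N\beta=\int_{X'}N\gamma_*\alpha\wedge\beta. \]
By duality, $\gamma_*$ commutes with $N$. So $H(X)$, with its operator $N$, is a summand of a sum of spaces $H(A)$ shifted by bidegrees $(j,j)$. Conjecture \ref{conj:liu} for $X$ follows. It also follows that morphisms of motives of abelian type commute with $C$.

\emph{Hard Lefschetz.} Write $\h(X)=\bigoplus\h^n$ as in Lemma \ref{lem:motives}(3). Multiplication by $2$ acts on $\h^n(A)$ by $2^n$, so Theorem \ref{thm:main}(4) gives $H(\h^n(A))=H^n(A)$. Hence $H(\h^n)=H^n(X)$. The component
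\[ L^{d-n}:\h^n\to\h^{2d-n}(d-n) \]
is bijective on $\ell$-adic cohomology. It is an isomorphism by Lemma \ref{lem:motives}(2), and applying $H$ finishes the proof of (1).

\emph{Cycle classes.} As $\deg(z\cdot z')=\int\cl(z)\wedge\cl(z')$, a cycle of class zero is numerically trivial. For the converse, Lemma \ref{lem:motives}(3) reduces us to a numerically trivial morphism $z:\one\to\mathfrak P^m(A)(j)$. Its class is zero unless $m=2j$. In that case it is primitive, fixed by $C$, and isotropic for \eqref{eq:HR}. It vanishes by Theorem \ref{thm:intro-av}, which proves (2).

\emph{Positivity.} Assume that $K$ has characteristic $0$. By Lemma \ref{lem:motives}(2), the composite
\[ \h^{n-2}(-1)\xrightarrow{\ L\ }\h^n\xrightarrow{\ L^{d-n+1}\ }\h^{2d-n+2}(d-n+1) \]
is invertible. So the second map has a kernel $P$, which is a summand of $\h^n$, and $H(P)$ is the primitive part of $H^n(X)$. Let $\eta:P\otimes P\to\one(-n)$ be the intersection form defined by $(-1)^{n(n-1)/2}L^{d-n}$.

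The motive $P$ is also a summand of a sum of motives $\mathfrak P^m(A)(\frac{m-n}2)$. The orthogonal sum of the analogous forms on these motives restricts to a second form $\eta'$ on $P$.

Descend all the data to a countable algebraically closed field, and embed it in $\mathbb C$. By the classical Hodge--Riemann relations, both $\eta(\cdot,C\,\cdot)$ and $\eta'(\cdot,C\,\cdot)$ are positive definite on the Betti realization of $P$. Both are symmetric on $H(P)$, and the second is positive definite there by Theorem \ref{thm:intro-av}. Lemma \ref{lem:forms} now gives (3).
\end{proof}

The following lemma adapts the comparison of \cite[\S 6]{Agu}. That result concerns two fibre functors, which preserve characteristic polynomials. Our functor $H$ is only lax monoidal, so we use nilpotence to control the eigenvalues.

\begin{lemma}\label{lem:forms}
Let $P$ be a motive of abelian type in characteristic $0$, with two pairings $\eta,\eta':P\otimes P\to\one(-n)$. Suppose that $\eta(\cdot,C\,\cdot)$ and $\eta'(\cdot,C\,\cdot)$ are scalar products on the real Betti realization, and are symmetric on $H(P)$. If the second is positive definite on $H(P)$, then so is the first.
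\end{lemma}

\begin{proof}
By Lemma \ref{lem:motives}(2), $\eta'$ induces an isomorphism $P\to P^\vee(-n)$. So there is $u\in\End(P)$ with $\eta=\eta'\circ(u\otimes\mathrm{id})$. On the Betti realization, $u$ relates two scalar products. Its characteristic polynomial $\chi\in\Q[t]$ therefore has positive real roots.

The endomorphism $\chi(u)$ is homologically trivial, hence nilpotent by Lemma \ref{lem:motives}(1). So the eigenvalues of $H(u)$ are positive too. By the symmetry assumption, $H(u)$ is self-adjoint for the scalar product $\eta'(\cdot,C\,\cdot)$ on $H(P)$. It follows that $\eta(\alpha,C\alpha)=\eta'(H(u)\alpha,C\alpha)>0$ for every $\alpha\neq0$.
\end{proof}

\end{document}
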